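\documentclass{article}
\usepackage{hyperref,amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{A short proof of the rank bound for anticommuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hrube\v{s} proved that pairwise anticommuting complex $n\times n$ matrices $e_1,\dots,e_k$ satisfy
\[\rk(e_1^n)+\dots+\rk(e_k^n)\leq (2\log_2 n+1)n\,.\]
We give a short self-contained proof, which consists of two observations:
\begin{enumerate}
\item a product of more than $2\log_2 n+1$ of the matrices, with distinct indices, is zero,
\item the sum of the ranks is the degree of the polynomial $\det\big((I+te_1)\cdots(I+te_k)\big)$.
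\end{enumerate}
We also deduce from the first observation that the exponent $n$ can be replaced by $\lfloor 2\log_2 n\rfloor+2$.
\end{abstract}

\section{Introduction}

Suppose that $e_1,\dots,e_k$ are complex $n\times n$ matrices with $e_ie_j+e_je_i=0$ for all $i\neq j$. When they are invertible, a classical theorem says that $k\leq 2\log_2 n+1$. Bounds of this kind originate in the work of Hurwitz \cite{Hurwitz} on sums of squares; see \cite{Newman} and \cite[Chapter 1]{Shapiro}. Singular matrices can be arbitrarily numerous, and so it is natural to count them with weights. Hrube\v{s} \cite{Hrubes} showed that the classical bound survives if $e_i$ is given the weight $\rk(e_i^n)/n$.

His proof is a reduction to the invertible case. It first uses the matrix equation $XZ=ZY$ to find the block form of a matrix anticommuting with a given one. From this, it deduces that in a family which is not a direct sum, each member is invertible or nilpotent. The classical theorem is then applied to the invertible members, and an induction on $n$ assembles the summands. For diagonalisable matrices, a decomposition of this type had been obtained by Kumbasar and Bilge \cite{KB}. We know of no other proof of the general inequality.

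In this note, we obtain the inequality, with the same constant, by computing the degree of one determinant. The family is never decomposed, there is no induction on the dimension, and invertible and singular matrices are treated alike. The only lemma needed says that long products of anticommuting matrices vanish. We prove it from scratch in a few lines, and the classical theorem is a consequence of it rather than an ingredient.

\section{The rank of anticommuting families}\label{sec:results}

We call $e_1,\dots,e_k$ an \emph{anticommuting family} if $e_ie_j=-e_je_i$ for all $i\neq j$; nothing is assumed about the squares $e_i^2$. Our subject is the main theorem of \cite{Hrubes}:

\begin{theorem}[{\cite[Theorem 4]{Hrubes}}]\label{thm:main}
Every anticommuting family $e_1,\dots,e_k\in\C^{n\times n}$ satisfies
\[\sum_{i=1}^k\rk(e_i^n)\leq(2\log_2 n+1)n\,.\]
\end{theorem}

Anticommutativity will enter its proof only through the following statement.

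\begin{lemma}\label{lem:zero}
If $e_1,\dots,e_m\in\C^{n\times n}$ anticommute and $m>2\log_2 n+1$, then $e_1e_2\cdots e_m=0$.
\end{lemma}

A nilpotent matrix has $e_i^n=0$, and so Theorem \ref{thm:main} says nothing about it. A separate short argument turns the same lemma into a stronger inequality, which also restricts nilpotent matrices with long Jordan blocks.

\begin{theorem}\label{thm:log}
Let $d=\lfloor 2\log_2 n\rfloor+1$. Every anticommuting family $e_1,\dots,e_k\in\C^{n\times n}$ satisfies
\[\sum_{i=1}^k\rk(e_i^{d+1})\leq dn\,.\]
\end{theorem}

The closest predecessor of Lemma \ref{lem:zero} is \cite[Lemma 8]{Hrubes}, which under the same assumptions gives the weaker conclusion $e_1^2\cdots e_m^2=0$. Both arguments follow Hurwitz in comparing the number of products with $n^2$. From \cite{Hrubes} we also take the idea of multiplying a linear relation by $e_i$ on either side, so as to separate the terms containing $e_i$ from the rest. The terms kept there are those containing $e_i$, which is how the squares arise. We keep the other terms, and no squares appear. The identity (\ref{eq:wedge}) which does this is the usual formula for the exterior product inside a Clifford algebra. Finally, for two matrices with product zero, our use of the determinant reduces to the easy direction of the Craig--Sakamoto theorem (see \cite{Olkin}).

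\paragraph{Notation and organisation}
We write $[k]$ for $\{1,\dots,k\}$, $I$ for the identity matrix and $\rk$ for rank. For $A\subseteq[k]$, $e_A$ is the product of the $e_i$, $i\in A$, in increasing order of indices, with $e_\emptyset=I$. The parity of a set is the parity of its size. Throughout, $d=\lfloor 2\log_2 n\rfloor+1$. Results of \cite{Hrubes} are numbered as in the arXiv version.

Section \ref{sec:examples} recalls two examples. The whole proof of Theorem \ref{thm:main} is in Section \ref{sec:main}, which uses nothing from the other sections except notation. Section \ref{sec:further} contains Theorem \ref{thm:log} and some bounds on $k$. Section \ref{sec:sos} explains why the exponent cannot be lowered to two.

The proofs work over every field in which $2\neq0$, since passing to the algebraic closure does not change ranks.

\section{Examples of anticommuting families}\label{sec:examples}

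Both examples are standard.

\paragraph{Example 1 - invertible matrices}
Let
\[X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
The matrices $X,Z,ZX$ anticommute. Hence an anticommuting family $e_1,\dots,e_k$ yields the anticommuting family
$X\otimes e_1,\dots,X\otimes e_k,\ Z\otimes I,\ ZX\otimes I$
in twice the dimension. After $q$ such steps, the $1\times1$ matrix $(1)$ has become a family of $2q+1$ invertible matrices of order $n=2^q$. So Lemma \ref{lem:zero} is sharp when $n$ is a power of two, and equality can then hold in Theorems \ref{thm:main} and \ref{thm:log}.

\paragraph{Example 2 - matrices with zero squares}
On the exterior algebra of $\C^q$, let $e_i$ be left multiplication by the $i$-th basis vector. Then $e_1,\dots,e_q$ anticommute and all their squares are zero, but $e_1\cdots e_q\neq0$. Thus the vanishing of a product does not follow from the vanishing of the product of the squares.

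\section{Proof of the rank bound}\label{sec:main}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
Moving $e_i$ across $e_A$ changes the sign once for each element of $A\setminus\{i\}$. Therefore
\begin{equation}\label{eq:wedge}
e_ie_A+(-1)^{|A|}e_Ae_i=
\begin{cases}
\pm2e_{A\cup\{i\}} & \text{if } i\notin A\,,\\
0 & \text{if } i\in A\,.
\end{cases}
\end{equation}
Since $[m]$ has $2^{m-1}>n^2$ even subsets, there is a relation
\[\sum_{A\in\mathcal F}c_Ae_A=0\,,\]
in which $\mathcal F$ is a non-empty collection of subsets of $[m]$ of equal parity, and every $c_A$ is non-zero.

Suppose that some $i\in[m]$ is missing from some set in $\mathcal F$. Multiply the relation by $e_i$ once on the left and once on the right, and add or subtract the results according to the parity. By (\ref{eq:wedge}), we get a relation of the same kind for the collection $\{A\cup\{i\}: A\in\mathcal F,\ i\notin A\}$. The size of the smallest set has increased, so this step can be repeated only finitely many times. When it is no longer possible, the only set left is $[m]$, and the relation says that $e_{[m]}=0$.
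\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ be a variable and put
\[P(t):=(I+te_1)\cdots(I+te_k)=\sum_{A\subseteq[k]}t^{|A|}e_A\,.\]
By Lemma \ref{lem:zero}, every entry of $P(t)$ has degree at most $2\log_2 n+1$.

If a matrix $e$ has eigenvalues $\lambda_1,\dots,\lambda_n$, listed with algebraic multiplicity, then $\det(I+te)=\prod_j(1+t\lambda_j)$. The degree of this polynomial is the number of non-zero $\lambda_j$, which is $\rk(e^n)$. Hence
\[\sum_{i=1}^k\rk(e_i^n)=\sum_{i=1}^k\deg\det(I+te_i)=\deg\det P(t)\leq(2\log_2 n+1)n\,.\qedhere\]
\end{proof}

\section{Some further bounds}\label{sec:further}

To lower the exponent, we replace the determinant by a telescoping sum of dimensions.

\begin{proof}[Proof of Theorem \ref{thm:log}]
For $0\leq i\leq k$ and $s\geq 0$, let $W_{i,s}\subseteq\C^n$ be spanned by the columns of all $e_A$ with $A\subseteq[i]$ and $|A|=s$. Then $W_{i,0}=\C^n$, and $W_{i,d+1}=0$ by Lemma \ref{lem:zero}. For $i,s\geq1$, we have
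\[W_{i-1,s}\subseteq W_{i,s}\qquad\text{and}\qquad e_iW_{i-1,s-1}\subseteq W_{i,s}\,.\]

Fix $i\in[k]$. Let $U_0:=\C^n$ and $U_s:=\{v\in U_{s-1}: e_i^sv\in W_{i-1,s}\}$ for $s\in[d]$. The second inclusion shows that $e_i^s$ maps $U_{s-1}$ into $W_{i,s}$ for every $s\in[d+1]$. In particular, $e_i^{d+1}$ vanishes on $U_d$. For $s\in[d]$, the space $U_s$ is the kernel of the induced map $U_{s-1}\to W_{i,s}/W_{i-1,s}$. Consequently,
\[\rk(e_i^{d+1})\leq n-\dim U_d\leq\sum_{s=1}^d\big(\dim W_{i,s}-\dim W_{i-1,s}\big)\,.\]
Summed over $i\in[k]$, the right hand side telescopes to $\sum_{s=1}^d\dim W_{k,s}\leq dn$.
\end{proof}

Lemma \ref{lem:zero} also bounds the number of matrices of nearly full rank. The next statement strengthens \cite[Theorem 9(2)]{Hrubes}, where the assumption concerns the ranks of the squares.

\begin{cor}
If $e_1,\dots,e_k\in\C^{n\times n}$ anticommute and each has rank greater than $n-n/(d+1)$, then $k\leq d$.
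\end{cor}

\begin{proof}
The nullity of a product is at most the sum of the nullities of its factors. If $k>d$, the product $e_1\cdots e_{d+1}$ thus has nullity less than $n$, contrary to Lemma \ref{lem:zero}.
\end{proof}

The two other general bounds in \cite{Hrubes} come from (\ref{eq:wedge}) with the opposite sign:
\begin{equation}\label{eq:contract}
e_ie_A-(-1)^{|A|}e_Ae_i=
\begin{cases}
0 & \text{if } i\notin A\,,\\
\pm2e_i^2e_{A\setminus\{i\}} & \text{if } i\in A\,.
\end{cases}
\end{equation}
We record them for comparison. Here the arguments are only condensed versions of those of Hrube\v{s}.

\begin{prop}[{\cite[Theorems 7 and 9(1)]{Hrubes}}]
For an anticommuting family $e_1,\dots,e_k\in\C^{n\times n}$ and a positive integer $p$,
\begin{enumerate}
\item\label{p:1} if no $e_i^2$ is zero, then $k\leq2n$,
\item\label{p:2} if every $e_i^2$ has rank greater than $n-n/p$, then $k\leq pn^{2/p}$.
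\end{enumerate}
\end{prop}

\begin{proof}
\ref{p:1}. Take a generic row vector $u$ and column vector $v$, so that $ue_i^2v\neq0$ for all $i$. If $k>2n$, there are $c_1,\dots,c_k$, not all zero, such that $f=\sum_jc_je_j$ satisfies the $2n$ linear equations $uf=0$, $fv=0$. Then $2c_i\,ue_i^2v=u(e_if+fe_i)v=0$ for every $i$, which is a contradiction.

\ref{p:2}. We may assume $k\geq p$. Suppose that $\sum_{|A|=p}c_Ae_A=0$ with some $c_B\neq0$. The squares commute with the whole family, so we can apply (\ref{eq:contract}) to this relation for each $i\in B$ in turn. Only the term $A=B$ survives, and we get $\prod_{i\in B}e_i^2=0$. This is impossible, because each of the $p$ factors has nullity less than $n/p$. So the $e_A$ with $|A|=p$ are linearly independent, and $(k/p)^p\leq\binom kp\leq n^2$.
\end{proof}

The optimal bound in part \ref{p:1} is $2n-3$ for $n>4$ \cite[Theorem 14]{Hrubes}; we do not reprove this refinement.

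\section{Sum-of-squares formulas}\label{sec:sos}

Theorem \ref{thm:main} was originally offered as evidence for the conjecture that $\sum_i\rk(e_i^2)=O(n\log n)$. The conjecture was motivated by identities
\[(x_1^2+\dots+x_k^2)(y_1^2+\dots+y_k^2)=f_1^2+\dots+f_s^2\]
with complex bilinear forms $f_1,\dots,f_s$. By \cite[Proposition 17]{Hrubes}, such an identity yields $k$ anticommuting matrices of order $n=s+2k$ whose squares all have rank $k$. Hrube\v{s} \cite{Hrubes24} later constructed these identities with $s=O(k^{1.62})$. The resulting families have
\[\sum_{i=1}^k\rk(e_i^2)=k^2=\Omega(n^{1.23})\,,\]
and so the conjecture is false. The bound $O(n\log n)$ therefore fails for the exponent $2$, whereas by Theorem \ref{thm:log} it holds for the exponent $\lfloor2\log_2n\rfloor+2$. We leave the range in between open.

\begin{question}
Is there an exponent $p=o(\log n)$ such that $\sum_i\rk(e_i^p)=O(n\log n)$ for all anticommuting families of $n\times n$ matrices?
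\end{question}

\end{document}
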